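\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\bar{\alpha}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\newcommand{\dimrok}{\dim_{\mathrm{Rok}}}
\newcommand{\dimrokcyc}{\dim_{\mathrm{Rok}}^{\mathrm{cyc}}}
\newcommand{\cstar}{$\mathrm{C}^*$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoreme}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}

\title{The Rokhlin dimension of free $\IZ^m$-actions without small boundaries}
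\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Szab\'o's theorem that a free $\IZ^m$-action on a finite dimensional compact metric space has finite Rokhlin dimension and a crossed product of finite nuclear dimension. The towers come from a single finite induction, in which the dimension of the space is used only to push a map into $\IR^{d+1}$ off the origin. We need neither small boundaries nor inductive dimension, and we obtain slightly better constants than the original proof.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\noindent
Finite nuclear dimension, introduced by Winter and Zacharias \cite{WZ}, is the regularity property through which many crossed products enter the classification theory of \cstar-algebras. Toms and Winter \cite{TW} established it for minimal homeomorphisms of finite dimensional spaces, and Hirshberg, Winter and Zacharias \cite{HWZ} gave another proof by means of Rokhlin dimension. Szab\'o \cite{Sz} then treated all free $\IZ^m$-actions on finite dimensional compact metric spaces. The purpose of this note is to prove his theorem by elementary means.

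The difficulty lies in covering the space by arbitrarily large towers whose number stays bounded. We know of two earlier ways to do this. Szab\'o, extending work of Lindenstrauss \cite{Lind} and Gutman \cite{Gut}, first puts the translates of boundaries of open sets into general position. He deduces a bounded topological small boundary property and uses it to build markers. The same method handles nilpotent groups \cite{SWZ}. The second way, which is the shorter one, goes back to an idea of Bartels and Sauer and was carried out by Kasprowski and R\"uping \cite{KR} and by Bartels \cite[Theorem 1.1, Corollary 1.10]{Bar}. One runs a greedy construction that covers everything except a set of smaller inductive dimension, and then starts again on that set. The nuclear dimension estimate follows from the work of Guentner, Willett and Yu \cite{GWY} or of Kerr \cite[Section 6]{Kerr}. Both ways involve nested inductions and track the dimension of boundaries under translation. Both rely on the countable sum theorem and on the equality of inductive and covering dimension. The sharp bound for dynamic asymptotic dimension due to Pilgrim \cite{Pil} takes finiteness as an input, and the recent direct argument of Austad and B\"onicke \cite{AB} concerns zero dimensional spaces.

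Our observation is that boundaries need not be controlled at all. Let $D$ be a finite symmetric subset of the group, and call a set sparse if it misses its nontrivial $D$-translates. In Krieger's marker lemma \cite{Kr} for zero dimensional spaces, a sparse clopen set $K$ is made to cover a small clopen set $C$ by passing to $K\cup(C\setminus DK)$. For compact sets in a general space this breaks down, because the closure of $C\setminus DK$ may touch $DK$. However, $K$ has a sparse compact neighbourhood $L$, and this gives two ways to cover a point of $C$. A point outside $DK$ can be added to $K$, and a point in $DL$ can be reached by enlarging $K$ within $L$. The two operations do not interfere as long as they are applied to disjoint compact subsets of $C$. One pair of such subsets need not cover $C$, but in dimension $d$ one can cover $C$ by $d+1$ pairs. So it is enough to grow $d+1$ sparse sets side by side. Nothing but their compactness and sparseness has to be remembered from one step to the next.

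In the first section, we derive both \cstar-algebraic estimates from one almost equivariant partition of unity. In the second section, we obtain such a partition from towers by averaging. The ideas of these two sections are known, and we indicate their sources as we go. The arrangement makes all order zero maps exact, so that no perturbation argument is required.

In the third section, we carry out the construction described above, starting from Lebesgue's definition of dimension. The inductive step in Proposition \ref{sparse} is the new part of this note. In the fourth section, we put the pieces together:

\begin{theoreme}
Let $\alpha:\IZ^m\curvearrowright X$ be a free continuous action on a compact metric space of covering dimension $d<\infty$, and let $\ba$ be the induced action on $\CC(X)$. Then
\[
\dimrok(\alpha)\leq 2^m(d+1)-1,\qquad \dimrokcyc(\ba)\leq 3^m(d+1)-1
\]
and
\[
\dimnuc(\CC(X)\rtimes_{\ba}\IZ^m)\leq 3^m(d+1)^2-1.
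\]
\end{theoreme}

The first estimate is \cite[Corollary 5.2]{Sz}. The other two imply the main result \cite[Theorem 5.3]{Sz}, which has $2^{2m}$ and $2^{3m}$, respectively, in place of $3^m$. Beyond textbook material, the only result we use without proof is the standard fact recalled in \ref{commutative}.

\section{Preliminaries and the \cstar-algebraic estimates}

\begin{nota}
The following conventions apply throughout.
\begin{itemize}
\item $X$ is a nonempty compact metric space and $d=\dim(X)<\infty$. Thus every open cover of $X$ has a finite open refinement in which no point belongs to more than $d+1$ members.
\item For $V\subset X$ open, $\CC_0(V)$ is the ideal of functions in $\CC(X)$ that vanish outside $V$.
\item $B_n=\{0,\dots,n-1\}^m$, and $|g|$ is the $\ell^1$-norm of $g\in\IZ^m$.
\item Given $\alpha:\IZ^m\curvearrowright X$, we put $\ba^g(f)=f\circ\alpha^{-g}$. The canonical unitaries of $\CC(X)\rtimes_{\ba}\IZ^m$ satisfy $u_gfu_g^*=\ba^g(f)$. The canonical conditional expectation $E$ onto $\CC(X)$ satisfies $E(fu_g)=0$ for $g\neq0$.
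\item \emph{C.p.c.} stands for completely positive and contractive. Such a map has \emph{order zero} if it preserves orthogonality of positive elements.
\end{itemize}
\end{nota}

\begin{defi}[see \cite{WZ}]
An \emph{$r$-decomposable approximation} of a \cstar-algebra $A$ consists of a finite dimensional \cstar-algebra $\CF=\CF^{(0)}\oplus\dots\oplus\CF^{(r)}$, a c.p.c.\ map $\psi:A\to\CF$, and a linear map $\varphi:\CF\to A$ that is c.p.c.\ order zero on each $\CF^{(i)}$. We have $\dimnuc(A)\leq r$ if for all finite $\Omega\subset A$ and $\eps>0$ there is such an approximation with $\|\varphi\psi(a)-a\|\leq\eps$ for $a\in\Omega$.
\end{defi}

\begin{rem}[see {\cite[Section 2]{WZ}}]\label{commutative}
One has $\dimnuc(\CC(X))=d$, and nuclear dimension does not increase on passing to ideals or matrix algebras. Hence $\dimnuc(M_k(\CC_0(V)))\leq d$ for all $k\in\IN$ and all open $V\subset X$.
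\end{rem}

\begin{defi}[see {\cite[Definition 1.6]{Sz}}]\label{rok}
We have $\dimrokcyc(\ba)\leq N-1$ if for all $k\in\IN$, $\eps>0$ and finite $\Omega\subset\CC(X)$, there are positive contractions $f^{(c)}_w\in\CC(X)$, indexed by $c=1,\dots,N$ and $w\in\IZ^m/k\IZ^m$, such that
\begin{itemize}
\item[(1)] $\|1-\sum_{c,w}f_w^{(c)}\|\leq\eps$;
\item[(2)] $\|f_w^{(c)}f_{w'}^{(c)}\|\leq\eps$ whenever $w\neq w'$;
\item[(3)] $\|\ba^g(f_w^{(c)})-f^{(c)}_{w+g}\|\leq\eps$ for $g\in B_k$;
\item[(4)] $\|[f_w^{(c)},a]\|\leq\eps$ for $a\in\Omega$.
\end{itemize}
Since $\CC(X)$ is commutative, condition (4) is automatic here.
\end{defi}

Both estimates will come from the following object. It is a version of the almost equivariant maps that define amenability dimension in \cite{GWY,SWZ}.

\begin{defi}\label{partition}
A \emph{tower partition of scale $n$} on open sets $V_1,\dots,V_N\subset X$ is a family of positive functions $h_v^{(c)}\in\CC(X)$, indexed by $c=1,\dots,N$ and $v\in\IZ^m$, such that
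\begin{itemize}
\item[(T1)] for each $c$, the sets $\alpha^v(V_c)$ with $v\in B_{3n}$ are pairwise disjoint;
\item[(T2)] $h_v^{(c)}\in\CC_0(\alpha^v(V_c))$ for $v\in B_{3n}$, and $h_v^{(c)}=0$ for $v\notin B_{3n}$;
\item[(T3)] $\sum_{c,v}h_v^{(c)}=1$;
\item[(T4)] $\|\ba^g(h_v^{(c)})-h_{v+g}^{(c)}\|\leq|g|/n$ for all $c$ and all $g,v\in\IZ^m$.
\end{itemize}
\end{defi}

The weighted compression in the next proof comes from \cite[Theorem 4.1]{HWZ} and \cite[Section 1]{Sz}. Factoring through subalgebras attached to the towers is the method of \cite[Section 8]{GWY} and \cite[Section 6]{Kerr}.

\begin{theorem}\label{estimates}
Let $\alpha:\IZ^m\curvearrowright X$ be a continuous action and $N\in\IN$. Suppose that for every $n$ there is a tower partition of scale $n$ on $N$ open sets. Then
\[
\dimrokcyc(\ba)\leq N-1\quad\text{and}\quad\dimnuc(\CC(X)\rtimes_{\ba}\IZ^m)\leq N(d+1)-1.
\]
\end{theorem}

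\begin{proof}
\emph{Rokhlin dimension.} Given $k$ and $\eps$, take a tower partition of scale $n\geq 2mk/\eps$. For each coset $w\in\IZ^m/k\IZ^m$, put $f^{(c)}_w=\sum_{v\in w}h_v^{(c)}$. By (T1)--(T3), these are positive contractions satisfying (1) and (2) of \ref{rok} exactly. Moreover,
\[
\ba^g(f_w^{(c)})-f^{(c)}_{w+g}=\sum_{v\in w}\bigl(\ba^g(h_v^{(c)})-h^{(c)}_{v+g}\bigr).
\]
For fixed $c$ the functions $h^{(c)}_v$ are pairwise orthogonal, so at any point at most two terms of this sum are nonzero. By (T4), its norm is at most $2|g|/n\leq\eps$ for $g\in B_k$.

\emph{Nuclear dimension.} Write $A=\CC(X)\rtimes_{\ba}\IZ^m$ and take a tower partition of scale $n$. Let $A_c$ be the algebra of matrices over $\CC_0(V_c)$ indexed by $B_{3n}$, and put $b_v^{(c)}=\ba^{-v}(h_v^{(c)})^{1/2}\in\CC_0(V_c)$. Define
\begin{align*}
\theta_c&:A\to A_c, & \theta_c(a)&=\bigl[\,b_v^{(c)}E(u_v^*au_w)\,b_w^{(c)}\,\bigr]_{v,w\in B_{3n}},\\
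\iota_c&:A_c\to A, & \iota_c\bigl([f_{v,w}]\bigr)&=\sum_{v,w\in B_{3n}}u_vf_{v,w}u_w^*.
\end{align*}
The map $a\mapsto[E(u_v^*au_w)]_{v,w}$ is unital and completely positive, and $\theta_c$ is its compression by a diagonal contraction. So $\theta_c$ is c.p.c. By (T1), we have $fu_w^*u_vf'=0$ for $f,f'\in\CC_0(V_c)$ and $v\neq w$ in $B_{3n}$. So $\iota_c$ is a $*$-homomorphism.

Let $f\in\CC(X)$ and $g\in\IZ^m$. Then $E(u_v^*fu_gu_w)$ equals $\ba^{-v}(f)$ if $w=v-g$ and vanishes otherwise. Since $h^{(c)}_{v-g}=0$ for $v-g\notin B_{3n}$, we get
\[
\iota_c\theta_c(fu_g)=\sum_{v\in B_{3n}}\bigl(h_v^{(c)}\cdot\ba^g(h_{v-g}^{(c)})\bigr)^{1/2}fu_g .
\]
Now $|\sqrt{st}-s|\leq|t-s|$ for all $s,t\geq0$. Hence (T4) shows that the function $\bigl(h_v^{(c)}\cdot\ba^g(h_{v-g}^{(c)})\bigr)^{1/2}-h_v^{(c)}$ has norm at most $|g|/n$. It vanishes outside $\alpha^v(V_c)$, so by (T1) the sum of these functions over $v\in B_{3n}$ obeys the same bound. Summing over $c$ and using (T3) gives
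\[
\Bigl\|\sum_{c=1}^N\iota_c\theta_c(fu_g)-fu_g\Bigr\|\leq\frac{N\,|g|\,\|f\|}{n}.
\]
The maps $\sum_c\iota_c\theta_c$ have norm at most $N$, and the elements $fu_g$ span a dense subspace. So these maps converge pointwise to the identity of $A$ as $n\to\infty$.

Given a finite set $\Omega\subset A$ and $\eps>0$, fix $n$ so that $\|\sum_c\iota_c\theta_c(a)-a\|\leq\eps/2$ for $a\in\Omega$. By \ref{commutative}, each $A_c$ has a $d$-decomposable approximation $(\CF_c,\psi_c,\varphi_c)$ with error at most $\eps/(2N)$ on $\theta_c(\Omega)$. Composition with a $*$-homomorphism preserves order zero. Therefore
\[
\Bigl(\ \bigoplus_c\CF_c,\ \ \bigoplus_c\psi_c\theta_c,\ \ \sum_c\iota_c\varphi_c\ \Bigr)
\]
is an $(N(d+1)-1)$-decomposable approximation of $A$ with error at most $\eps$ on $\Omega$.
\end{proof}

\section{Towers for topological $\IZ^m$-actions}
\noindent
We recall the topological notion of Rokhlin dimension, which is due to Winter. We then show that towers which cover with room to spare carry a tower partition. The proof is the usual averaging over a F{\o}lner set.

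\begin{defi}[see {\cite[Definition 2.1]{Sz}}]\label{roktop}
An action $\alpha:\IZ^m\curvearrowright X$ has $\dimrok(\alpha)\leq N-1$ if for every $n$ there are open sets $V_1,\dots,V_N$ with two properties. For each $c$, the sets $\alpha^v(\overline{V}_c)$ with $v\in B_n$ are pairwise disjoint, and $X=\bigcup_c\bigcup_{v\in B_n}\alpha^v(V_c)$.
\end{defi}

\begin{lemma}\label{average}
Suppose that the open sets $V_1,\dots,V_N$ satisfy \emph{(T1)} and that $X=\bigcup_c\bigcup_{t\in B_{2n}}\alpha^t(V_c)$. Then there is a tower partition of scale $n$ on $V_1,\dots,V_N$.
\end{lemma}

\begin{proof}
Choose a partition of unity $p_t^{(c)}\in\CC_0(\alpha^t(V_c))$ subordinate to the given cover, and put $p_t^{(c)}=0$ for $t\notin B_{2n}$. Define
\[
h_v^{(c)}=\frac1{n^m}\sum_{s\in B_n}\ba^s(p^{(c)}_{v-s}).
\]
Every term lies in $\CC_0(\alpha^v(V_c))$, and $B_n+B_{2n}\subset B_{3n}$, so (T2) holds. Summing over $c$ and $v$ gives (T3). Finally,
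\[
\ba^g(h_v^{(c)})-h^{(c)}_{v+g}=\frac1{n^m}\Bigl(\sum_{s\in g+B_n}-\sum_{s\in B_n}\Bigr)\ba^s(p^{(c)}_{v+g-s}).
\]
After cancellation, each sum has at most $|g|\,n^{m-1}$ terms, all with values in $[0,1]$. This proves (T4).
\end{proof}

\section{Covering by sparse sets}
\noindent
In this section, $G$ is any discrete group acting freely and continuously on $X$. For $g\in G$, $D\subset G$ and $S\subset X$, we write $gS$ for the translate of $S$, and we put $DS=\bigcup_{g\in D}gS$ and $D^2=\{gh\mid g,h\in D\}$.

\begin{defi}
Let $D\subset G$ be finite. A set $S\subset X$ is \emph{$D$-sparse} if $gS\cap S=\emptyset$ for all $g\in D\setminus\{e\}$.
\end{defi}

\begin{rem}\label{thicken}
A compact $D$-sparse set $K$ has a compact $D$-sparse neighbourhood. Indeed, choose disjoint open sets $O_g\supset K$ and $O_g'\supset gK$ for each $g\in D\setminus\{e\}$, and take any compact neighbourhood of $K$ inside $\bigcap_g(O_g\cap g^{-1}O_g')$. Points are $D$-sparse by freeness. In particular, $X$ is a finite union of compact $D$-sparse sets.
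\end{rem}

The next lemma does not involve the action. It is the easy half of the classical Eilenberg--Otto characterization of dimension (see \cite[Section 1.7]{En}), and we include its proof.

\begin{lemma}\label{split}
For $l=0,\dots,d$, let $Y_l\subset O_l\subset X$ with $Y_l$ compact and $O_l$ open. Then every compact set $C\subset X$ can be written as $C=\bigcup_{l=0}^d(P_l\cup R_l)$ with compact sets satisfying
\[
P_l\cap R_l=\emptyset,\qquad P_l\subset O_l,\qquad R_l\cap Y_l=\emptyset.
\]
\end{lemma}

\begin{proof}
Give $\IR^{d+1}$ the maximum norm. Choose a continuous map $f=(f_0,\dots,f_d):X\to\IR^{d+1}$ with $f_l=1$ on $Y_l$ and $f_l=-1$ outside $O_l$. Take a finite cover $\CU$ of $X$ by nonempty open sets such that each $f(U)$ has diameter less than $1/2$ and no point lies in more than $d+1$ members. Pick vectors $y_U$ at distance less than $1/2$ from $f(U)$ so that any $d+1$ or fewer of them are linearly independent. This can be done one vector at a time, avoiding finitely many proper subspaces.

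Let $(\rho_U)$ be a partition of unity subordinate to $\CU$, and put $f'=\sum_U\rho_Uy_U$. Then $\|f'-f\|<1$ everywhere, so $f_l'>0$ on $Y_l$ and $f_l'<0$ outside $O_l$. By linear independence $f'$ has no zero, so $\eta=\min_{x\in X}\|f'(x)\|$ is positive. The sets $P_l=C\cap\{f_l'\geq\eta\}$ and $R_l=C\cap\{f_l'\leq-\eta\}$ are as required.
\end{proof}

\begin{prop}\label{sparse}
Let $D\subset G$ be finite with $e\in D=D^{-1}$. Then there are compact $D$-sparse sets $K_0,\dots,K_d$ with $X=DK_0\cup\dots\cup DK_d$.
\end{prop}

\begin{proof}
By \ref{thicken}, $X$ is a finite union of compact $D^2$-sparse sets. We start from $K_0=\dots=K_d=\emptyset$ and cover these sets one after another. It suffices to prove the following.

\smallskip
\emph{If $K_0,\dots,K_d$ are compact and $D$-sparse, and $C$ is compact and $D^2$-sparse, then there are compact $D$-sparse sets $K_l'\supset K_l$ with $C\subset\bigcup_lDK_l'$.}
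\smallskip

Let $L_l$ be a compact $D$-sparse neighbourhood of $K_l$. Apply \ref{split} with $Y_l=DK_l$ and $O_l=D\inter(L_l)$ to write $C=\bigcup_l(P_l\cup R_l)$. Put
\[
K_l'=K_l\cup(L_l\cap DP_l)\cup R_l .
\]
This is a compact set containing $K_l$ and $R_l$. Any $x\in P_l$ has the form $x=gy$ with $g\in D$ and $y\in L_l$, and then $y=g^{-1}x\in L_l\cap DP_l$. Hence $P_l\cup R_l\subset DK_l'$, and so $C\subset\bigcup_lDK_l'$.

It remains to see that $K_l'$ is $D$-sparse. The set $S=K_l\cup(L_l\cap DP_l)$ is $D$-sparse because it lies in $L_l$, and $R_l$ is $D$-sparse because it lies in $C$. Since $D$ is symmetric, we only need to check that $R_l$ misses
\[
DS\subset DK_l\cup D^2P_l .
\]
By construction, $R_l$ misses $DK_l$ and $P_l$. It also misses $gP_l$ for $g\in D^2\setminus\{e\}$, since $R_l$ and $P_l$ both lie in the $D^2$-sparse set $C$.
\end{proof}

\section{Conclusion and further remarks}
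\noindent
We return to $G=\IZ^m$. All that is left is to cover a cube by smaller cubes.

\begin{cor}\label{towers}
Let $\alpha:\IZ^m\curvearrowright X$ be a free continuous action, and let $k,j,q\in\IN$ satisfy $qj\geq 2k-1$. Then there are $N=q^m(d+1)$ open sets $V_1,\dots,V_N$ such that for each $c$ the sets $\alpha^v(\overline{V}_c)$ with $v\in B_k$ are pairwise disjoint, and
\[
X=\bigcup_{c=1}^N\bigcup_{t\in B_j}\alpha^t(V_c).
\]
\end{cor}

\begin{proof}
Apply \ref{sparse} to $D=B_k-B_k$, and let $W_l$ be the interior of a compact $D$-sparse neighbourhood of $K_l$. For each $l$, the sets $\alpha^v(\overline{W}_l)$ with $v\in B_k$ are pairwise disjoint. The cube $D$ has side length $2k-1$, so it is covered by $q^m$ translates $a+B_j$. Take the sets $\alpha^a(W_l)$ as $V_1,\dots,V_N$.
\end{proof}

\begin{theorem}\label{main}
Let $\alpha:\IZ^m\curvearrowright X$ be a free continuous action on a compact metric space of covering dimension $d<\infty$. Then
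\[
\dimrok(\alpha)\leq 2^m(d+1)-1,\qquad \dimrokcyc(\ba)\leq 3^m(d+1)-1
\]
and
\[
\dimnuc(\CC(X)\rtimes_{\ba}\IZ^m)\leq 3^m(d+1)^2-1.
\]
\end{theorem}

\begin{proof}
The first estimate is \ref{towers} with $(k,j,q)=(n,n,2)$. With $(k,j,q)=(3n,2n,3)$, the same corollary and \ref{average} give a tower partition of scale $n$ on $3^m(d+1)$ open sets, for every $n$. Now apply \ref{estimates}.
\end{proof}

The remaining remarks are not needed for the theorem.

\begin{rem}
The inductive step of \ref{sparse} also yields the marker theorems of Gutman \cite[Theorem 6.1]{Gut} and Szab\'o \cite[Section 4]{Sz} for finite dimensional spaces. As in their proofs, one keeps a single set and uses $d+1$ far apart translates of $D$.

Let $G$ be infinite, let $D$ be as in \ref{sparse}, and choose $g_0,\dots,g_d\in G$ with $g_l^{-1}g_i\notin D^2$ for $i\neq l$. We claim that $X=\bigcup_lg_lDK$ for one compact $D$-sparse set $K$. In the inductive step, let $K$ be compact and $D$-sparse, let $L$ be a compact $D$-sparse neighbourhood of $K$, and let $C$ be compact and $\bigl(\bigcup_{i,l}g_lD^2g_i^{-1}\bigr)$-sparse. Apply \ref{split} with $Y_l=g_lDK$ and $O_l=g_lD\inter(L)$, and put
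\[
K'=K\cup\bigcup_l(L\cap Dg_l^{-1}P_l)\cup R,\qquad\text{where } R=\bigcup_lg_l^{-1}R_l .
\]
As before, $P_l\cup R_l\subset g_lDK'$. For $s\in D^2$, the sets $g_l^{-1}C$ and $sg_i^{-1}C$ can meet only if $s=g_l^{-1}g_i$, which forces $i=l$ and $s=e$. Hence $R$ is $D$-sparse and misses every $D^2g_i^{-1}P_i$. It also misses $DK$, so $K'$ is $D$-sparse. This proves the claim.

For $D=F^{-1}F$, the interior of a compact $D$-sparse neighbourhood of $K$ is an $F$-marker in the sense of \cite{Sz}. For $G=\IZ^m$ and $F=B_n$, it is $2^m(d+1)$-controlled.
\end{rem}

\begin{rem}
We never used the metric, except in quoting \ref{commutative}. In particular, Proposition \ref{sparse}, the preceding remark and the two bounds on Rokhlin dimension hold for all compact Hausdorff spaces of covering dimension $d$.
\end{rem}

\begin{rem}
The constants in \ref{main} are not optimal. Once finiteness is known, \cite{Pil} and \cite[Section 8]{GWY} bound the nuclear dimension by $(m+1)(d+1)-1$. Two auxiliary results of \cite{Sz} are bypassed here rather than reproved: the bounded topological small boundary property, and the nuclear dimension estimate for actions on noncommutative \cstar-algebras.
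\end{rem}

\end{document}
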